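# The Schur functors in the linear syzygies of Veronese embeddings

Claude

*Autonomous unpublished manuscript*

## Introduction

Fulger and Zhou [FZ] found the order of growth of the number of Schur functors in the linear syzygies of the $d$-th Veronese embedding. We identify the functors themselves, apart from a set whose size is linear in $d$. We also find the limit shape and the leading terms for the syzygies of every twist $\mathcal O(b)$.

Write $S^d=\operatorname{Sym}^d$, and let $\mathbb K_{p,q}(b;d)$ be the cohomology of the complex of functors
$$\wedge^{p+1}S^d\otimes S^{(q-1)d+b}\to\wedge^{p}S^d\otimes S^{qd+b}\to\wedge^{p-1}S^d\otimes S^{(q+1)d+b}.$$
Its value on a complex vector space $V$ is the space of $p$-th syzygies of weight $q$ of $\mathcal O_{\mathbb P(V)}(b)$ with respect to $\mathcal O_{\mathbb P(V)}(d)$. We omit $b$ when it is zero. For fixed $p$ and $b\ge0$ and large $d$, only $q=0,1$ contribute [G]. Let $c$ denote the number of distinct Schur functors $\mathbb S_\lambda$ in a functor, and $N$ their number with multiplicities. The main theorem of [FZ] (see also the survey [EL2]) is
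$$c(\mathbb K_{p,1}(d))=\Theta(d^p),\qquad N(\mathbb K_{p,1}(d))=\Theta\big(d^{\binom{p+1}2}\big).$$
That paper also gives the leading term of $N$. It leaves open how to exhibit partitions that occur, and whether $c/d^p$ converges.

By Pieri's rule, only partitions of $(p+1)d$ with at most $p+1$ parts can occur. Let $\pi_m(k)$ be the number of partitions of $k$ with at most $m$ parts.

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $p\ge2$ and $d\ge1$, and let $\lambda\vdash(p+1)d$ have at most $p+1$ parts. Assume that*
$$\lambda_1-\lambda_p\ge Cp^2,\qquad \lambda_2-\lambda_{p+1}\ge Cp^2,\tag{$*$}$$
*and, if $p=3$, also that $\lambda_1-\lambda_2+\lambda_3-\lambda_4\ge Cp^2$. Then $\mathbb S_\lambda$ occurs in $\mathbb K_{p,1}(d)$. For fixed $p\ge2$,*
$$c(\mathbb K_{p,1}(d))=\pi_{p+1}\big((p+1)d\big)-\Theta(d)\ \sim\ \frac{(p+1)^p}{p!\,(p+1)!}\,d^p.$$

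The order $p^2$ is optimal (Remark 2.2). The case $p=1$ is classical: $\mathbb K_{1,1}(d)=\bigoplus_{1\le j\le d/2}\mathbb S_{(2d-2j,2j)}$. The closest earlier results concern plethysm. Kahle–Michałek [KM] and Kuppel [Ku] find the asymptotics of plethysm coefficients along a fixed ray of partitions, and Kuppel lists the exceptional rays. Theorem A excludes only bounded neighborhoods of those same directions, and it is uniform in $\lambda$, $d$ and $p$.

For $b\ge1$, the functor $\mathbb K_{p,1}(b;d)$ vanishes if $p\le b$. When $p\ge b+1$, it is shown in [FZ] that $\log c$ and $\log N$ are $\Theta(\log d)$, but the exponents are not determined. Put $r=p+1-b$. For each integer $s\ge2$ with $b(s-1)+2\le p+1$, put
$$k_s=b(s-1)+2,\qquad \rho_s=p+1-k_s+s\le r,$$
$$P_s=\Big\{y_1\ge\dots\ge y_{\rho_s}\ge0\ :\ \sum y_i=p+1,\ \ y_1+\dots+y_s\ge k_s\Big\}.$$
Embed $\mathbb R^n$ in $\mathbb R^r$ by appending zeros, and let $P=\bigcup_sP_s\subset\mathbb R^r$. We measure the volume of $P\cap\mathbb R^n$ in the coordinates $y_2,\dots,y_n$.

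**Theorem B.** *Fix $b\ge1$ and $p\ge b+1$.*

i) *For every $d\ge1$, all partitions occurring in $\mathbb K_{p,1}(b;d)$ have at most $r$ parts.*

ii) *Let $2\le n\le r$. As $d$ grows, the occurring partitions with at most $n$ parts form a set at bounded Hausdorff distance from $d(P\cap\mathbb R^n)$. Their number is $\operatorname{vol}(P\cap\mathbb R^n)\,d^{n-1}+O(d^{n-2})$, and this volume is positive. In particular,*
$$c(\mathbb K_{p,1}(b;d))=\operatorname{vol}(P)\,d^{p-b}+O(d^{p-b-1}).$$

iii) *$N(\mathbb K_{p,1}(b;d))=\tau d^e+O(d^{e-1})$ for some $\tau>0$, where*
$$e=\binom{p+1}2-1\ \text{ if } b=1,\qquad e=\binom{p+1-b}2+b\ \text{ if } b\ge2.$$

Theorem 3.3 expresses $\tau$ through a count of tableaux. Theorem 2.3 gives the leading terms for $\mathbb K_{p,0}(b;d)$ when $p\geq 3$. We do not decide which of the $O(d)$ partitions excluded in Theorem A occur.

The proof of Theorem A constructs highest weight vectors that separate an orbit of the symmetric group. Reducing cross-ratios modulo a prime of size $O(p)$ keeps their degree small. For Theorem B we use the description of weight one syzygies by a sheaf on $\mathbb P(V)^{p+1}$, due to Yang [Y] and Ein–Lazarsfeld–Yang [ELY]. The Segre bound of Nagel–Trok [NT] controls the support of this sheaf. Counting through unipotent invariants follows [FZ], which builds on Howe [Ho].

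Section 1 studies highest weight vectors. Section 2 proves Theorem A and treats $q=0$. Section 3 proves Theorem B.

## 0. Notation and facts

**1.** Fix $m\ge2$ and $V=\mathbb C^n$ with $n\ge2$. Let $G=GL(V)$, let $U$ be its standard maximal unipotent subgroup, and let $\Sigma_m$ be the symmetric group. Set
$$X=\mathbb P(V)^m,\qquad L=\mathcal O(1,\dots,1),\qquad A=\bigoplus_{d\ge0}(S^dV)^{\otimes m},\qquad B=A^U.$$
Points of $X$ are represented by tuples $x=(x_1,\dots,x_m)$ of nonzero vectors in $V^*$. The diagonal where the $i$-th and $j$-th points coincide is $\Delta_{ij}$. A subscript $d$ denotes degree, a subscript $\lambda$ denotes weight, and "alt" denotes the sign-isotypic part for $\Sigma_m$.

**2.** For a list $J$ of $h\le n$ distinct indices, the *bracket* $[J]$ is the determinant of the first $h$ coordinates of the vectors $x_j$, $j\in J$. Let $\lambda\vdash md$. The space $B_\lambda$ is spanned by products of brackets, one of size $h$ for each column of $\lambda$ of height $h$, in which each index is used $d$ times [F, Ch. 8–9]. When $\lambda$ has at most $n$ parts, $B_\lambda$ is isomorphic to the $(d^m)$-weight space of $\mathbb S_\lambda\mathbb C^m$. Thus it is nonzero exactly when $\lambda$ has at most $\min(m,n)$ parts. We then call $\lambda$ *admissible*.

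**3.** Taking $U$-invariants is exact on rational $G$-modules. It preserves finite generation of $G$-algebras [Gr, Thm. 16.2], and hence of equivariant modules, by passing to a square-zero extension. On an irreducible affine $U$-variety, every invariant rational function is a quotient of invariant regular functions. The transcendence degree of the field of these functions is the codimension of a general orbit [PV, §§2–3].

**4.** Green's vanishing theorem [G, Thm. 2.2] gives $\mathbb K_{p,1}(b;d)=0$ for $0\le p\le b$ and all $d\ge1$.

**5.** The Segre bound [NT] states the following. A fat point scheme $\sum a_iz_i$ in projective space imposes independent conditions on forms of degree $b$, provided that $\sum_{z_i\in\Pi}a_i\le b\dim\Pi+1$ for every linear subspace $\Pi$ of positive dimension.

## 1. Highest weight vectors

### 1.1 Separating an orbit

Say that $\lambda$ is *separating at $x$* if the map
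$$B_\lambda\to\mathbb C^{\Sigma_m},\qquad F\mapsto(F(\sigma x))_\sigma$$
is surjective. This is an open condition on $x$. Call $\lambda$ *separating* if it holds for some $x$. In that case $B_\lambda$ contains the regular representation of $\Sigma_m$. Moreover $\lambda+\nu$ is then separating for every admissible $\nu$, as one sees by multiplying by a nonzero element of $B_\nu$ and taking $x$ general.

**Lemma 1.1.** *Let $m\ge3$. Let $\mu$ be $(m-1,1)$, or $(2,1^{m-2})$, or, when $m=4$, $(3,3,2)$. If $\mu$ is admissible, then $m(m-1)\mu$ is separating. The weight $\mu_0:=m(m-1)\cdot(m-1,1)$ is separating at some collinear tuple.*

*Proof.* In each case $B_\mu$ is the standard $(m-1)$-dimensional representation of $\Sigma_m$, up to a sign twist. In the first two cases this is Schur–Weyl duality. In the third it follows from Fact 2 and $\mathbb S_{(3,3,2)}\mathbb C^4=(\mathbb S_{(3,1)}\mathbb C^4)^*\otimes\det^3$.

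So $B_\mu$ is spanned by real polynomials $f_1,\dots,f_m$, permuted up to sign, whose only linear relation is $\sum f_i=0$. The squares $\phi_i=f_i^2$ are distinct and are permuted by $\Sigma_m$. Their sum $\phi$ is a nonzero invariant. Choose $x$ with $\phi(x)\ne0$ and all $\phi_i(x)$ distinct, and put
$$F=\prod_{i<j}\big(\phi(x)\,\phi_i-\phi_j(x)\,\phi\big)\in B_{m(m-1)\mu}.$$
Every nontrivial permutation sends some $i$ to some $j>i$. Hence $F$ vanishes at $\sigma x$ exactly when $\sigma\ne1$, and its translates give the required surjectivity.

For $\mu=(m-1,1)$ only the first two coordinates of the $x_i$ are involved, so we may set the others to zero. ∎

**Lemma 1.2.** *There is an absolute constant $C_0$ with the following property. For each $m\ge5$, there are a prime $\ell\le C_0m$ and an $m$-element subset of $\mathbb F_\ell$ preserved by no nontrivial element of $PGL_2(\mathbb F_\ell)$.*

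*Proof.* Choose a prime with $3m<\ell\le6m$, and put $h=\lfloor m/2\rfloor+1$. A nontrivial element $g$ fixes at most two points. A $g$-stable $m$-element set is therefore a union of at most $h$ orbits, so there are at most $m\binom\ell h$ such sets. On the other hand, $\binom\ell m\ge2^{m-h}\binom\ell h$, and the group has fewer than $(6m)^3$ elements. This proves the claim for large $m$.

For each of the finitely many remaining $m\ge5$, a general set of $m$ integers has no nontrivial Möbius symmetry. This is expressed by finitely many inequalities between cross-ratios, and these persist modulo a large prime. ∎

For $2\le h\le m-2$, call the partition with $2m$ columns of height $h$ a *block*.

**Proposition 1.3.** *Let $n=m\ge5$, and let $\ell$ be as in Lemma 1.2. Any sum of $\ell-1$ blocks, of possibly different heights, is separating.*

*Proof.* Lift the subset in Lemma 1.2 to integers $t_1,\dots,t_m$, and put $x_i=(1,t_i,\dots,t_i^{m-1})$. Read indices modulo $m$. For a block of height $h$, let $J_i$ be the list of the $h-2$ indices $i+4,\dots,i+h+1$, and put
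$$D_i=[i,i+1,J_i]\,[i+2,i+3,J_i],\qquad D_i'=[i,i+2,J_i]\,[i+1,i+3,J_i].$$
For any constants $c_i$, the product $\prod_{i=1}^m(D_i-c_iD_i')$ has degree $2h$ in every vector. It is a highest weight vector whose weight is the block.

At each point $\sigma x$ the brackets are Vandermonde determinants, and so are nonzero modulo $\ell$. The factors involving $J_i$ cancel in the ratio, which gives $D_i(\sigma x)/D_i'(\sigma x)=\chi_i(\sigma t)$, where
$$\chi_i(t)=\frac{(t_{i+1}-t_i)(t_{i+3}-t_{i+2})}{(t_{i+2}-t_i)(t_{i+3}-t_{i+1})}.$$
This cross-ratio does not depend on $h$.

For the $k$-th block, $1\le k\le\ell-1$, choose integers $c_i\equiv\chi_i(t)+k\pmod\ell$. Let $F$ be the product of the resulting vectors over all blocks. Then $F(\sigma x)\not\equiv0$ if and only if $\chi_i(\sigma t)\equiv\chi_i(t)$ for all $i$. Consecutive cross-ratios determine an ordered tuple of distinct points up to $PGL_2(\mathbb F_\ell)$, so this happens only for $\sigma=1$.

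The integer matrix $\big(F(\sigma'^{-1}\sigma x)\big)_{\sigma',\sigma}$ is thus a nonzero scalar matrix modulo $\ell$. It is therefore invertible over $\mathbb C$. Its rows are the evaluations of the translates of $F$. ∎

**Corollary 1.4.** *Let $n=m=p+1\ge3$. For a suitable absolute constant $C$, every partition satisfying the hypotheses of Theorem A is a sum of two separating partitions.*

*Proof.* It suffices to find two disjoint collections of columns of $\lambda$ that form separating partitions. The remaining columns form an admissible partition, which we add to either one.

Let $a_h=\lambda_h-\lambda_{h+1}$ be the number of columns of height $h$. Condition $(*)$ says that $a_1+\dots+a_{m-2}$ and $a_2+\dots+a_{m-1}$ are at least $Cp^2$.

Let $m\ge5$, and suppose that $a_2+\dots+a_{m-2}\ge2m(2\ell+m)$. Grouping columns of equal height into blocks leaves fewer than $2m^2$ of these columns unused. We obtain at least $2\ell$ blocks, and Proposition 1.3 applies twice.

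Otherwise, since $\ell\le C_0m$, a large enough $C$ forces $a_1,a_{m-1}\ge2m(m-1)$. Then Lemma 1.1 applies twice with $\mu=(2,1^{m-2})$. This argument also covers $m=3$.

If $m=4$, the three hypotheses force at least two of $a_1,a_2,a_3$ to be at least $Cp^2/2$. For the pairs $(a_1,a_2)$, $(a_1,a_3)$ and $(a_2,a_3)$, apply Lemma 1.1 twice with $\mu=(3,1)$, $(2,1,1)$ and $(3,3,2)$ respectively. ∎

### 1.2 Modules of highest weight vectors

A *$G$-subvariety* is an irreducible closed $G$-stable subset $Z\subset X$. By Fact 3, the ring $B(Z)=(A/I_Z)^U$ is a finitely generated domain and a quotient of $B$. Let $\Lambda(Z)$ be its set of weights, and put $\delta(Z)=\dim B(Z)-1$.

For a $G$-equivariant coherent sheaf $\mathcal G$ on $X$, put
$$M(\mathcal G)=\bigoplus_{d\ge0}H^0(X,\mathcal G\otimes L^d)^U.$$
This is a finitely generated $B$-module, and $M$ is exact in large degrees.

**Lemma 1.5.**

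i) *If a general tuple in $Z$ spans a vector space of dimension $\rho$, then $\delta(Z)=\dim Z-\rho(n-\rho)-\binom\rho2$. If $Z'\subsetneq Z$ is a $G$-subvariety, then $\delta(Z')<\delta(Z)$.*

ii) *Suppose $\mathcal G$ is supported on finitely many $G$-subvarieties $Z_i$. Then $\dim M(\mathcal G)_d=O(d^{\max\delta(Z_i)})$, and the weights of $M(\mathcal G)$ lie in finitely many translates of the $\Lambda(Z_i)$.*

iii) *If $Z\subset\operatorname{Supp}\mathcal G$, then some weight vector in $M(\mathcal G)$ is nonzero in the fibre at a general point of $Z$.*

iv) *If $\mathcal G$ is a torsion-free sheaf of rank one on $Z$, then $M(\mathcal G)$ has rank one over $B(Z)$.*

*Proof.* i) The stabilizer in $U$ of a general tuple is the pointwise stabilizer of a general $\rho$-dimensional subspace. It has dimension $\binom{n-\rho}2$, so the orbit has dimension $\rho(n-\rho)+\binom\rho2$. Apply Fact 3 to the cone over $Z$. For the second statement, the nonzero $G$-module $I_{Z'}/I_Z$ contains a nonzero $U$-invariant, so $B(Z')$ is a proper quotient of the domain $B(Z)$.

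ii) A product of powers of the ideals $I_{Z_i}^U$ annihilates $M(\mathcal G)$. Hence $M(\mathcal G)$ has a finite filtration whose quotients are finitely generated weight-graded modules over the rings $B(Z_i)$.

iii) Let $\mathcal G_Z$ be the quotient of $\mathcal G\otimes\mathcal O_Z$ by its torsion. It is nonzero. Lift a nonzero weight vector of large degree from $M(\mathcal G_Z)$.

iv) The module is nonzero and torsion-free. The ratio of two nonzero homogeneous elements is a $U$-invariant rational function on the cone over $Z$, so it lies in $\operatorname{Frac}B(Z)$. ∎

Part ii) of the next lemma is a module version of Howe's theorem [Ho].

**Lemma 1.6.** *Let $m\ge3$, and let $Z$ be a $G$-subvariety containing all collinear tuples. Put $\delta=\delta(Z)$.*

i) *Let $\mathcal G$ be $G\times\Sigma_m$-equivariant. Let $u\in M(\mathcal G)$ have weight $\nu$ and be nonzero at a general point of $Z$. Then every element of $\nu+\mu_0+\Lambda(Z)$ is a weight of $M(\mathcal G)^{\rm alt}$.*

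ii) *We have $\dim B(Z)_d=ad^\delta+O(d^{\delta-1})$ with $a>0$. Let $H\subset\Sigma_m$ preserve $Z$, and let $M$ be a finitely generated graded $B(Z)$-module of rank $\kappa$ with a compatible $H$-action. Then*
$$\dim M_d^H=\frac\kappa{|H|}\dim B(Z)_d+O(d^{\delta-1}).$$

*Proof.* i) Let $\lambda\in\Lambda(Z)$, and choose $F_1\in B_\lambda$ not vanishing on $Z$. Take $x\in Z$ general. By Lemma 1.1 and openness, there is $F_0\in B_{\mu_0}$ with $F_0(x)\ne0$ and $F_0(\sigma x)=0$ for all $\sigma\ne1$. The alternating element
$$\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma(F_0F_1u)$$
is nonzero at $x$, because only the term $\sigma=1$ contributes there.

ii) Put $R=B(Z)$. The function $F_0$ shows that $H$ acts faithfully on $R$. Averaging $F_0\cdot([1]\cdots[m])^k$ over $H$ shows that $R^H$ is nonzero in every large degree.

The Hilbert function of $R^H$ is eventually a quasi-polynomial of degree $\delta$. Multiplication by nonzero elements of all large degrees is injective, so its leading coefficient is a constant $a'>0$. A finitely generated graded $R^H$-module of rank $k$ contains a graded free submodule with torsion quotient. Its Hilbert function is therefore $ka'd^\delta+O(d^{\delta-1})$.

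Finally, $\operatorname{Frac}R$ is Galois over $\operatorname{Frac}R^H$ with group $H$. By Galois descent, the finitely generated $R^H$-modules $R$ and $M^H$ have ranks $|H|$ and $\kappa$. ∎

## 2. Syzygy functors

### 2.1 A sheaf on $X$

Let $\mathcal L=\bigoplus_{i=1}^m\operatorname{pr}_i^*\mathcal O(b)$, with $\Sigma_m$ permuting the summands. Let $\mathcal E\subset\mathcal L$ consist of the tuples $(g_i)$ with $g_i=g_j$ on $\Delta_{ij}$ for all $i,j$. Evaluation at the $m$ points defines a map $\operatorname{ev}:S^bV\otimes\mathcal O_X\to\mathcal E$. Put $\mathcal F=\operatorname{coker}(\operatorname{ev})$.

The following lemma is essentially contained in [Y] and [ELY]. We include a proof.

**Lemma 2.1.** *Let $m=p+1$.*

i) *For all $d\ge1$, the space $\mathbb K_{p,1}(b;d)(V)$ is the alternating part of the cokernel of $S^bV\otimes A_d\to H^0(\mathcal E\otimes L^d)$. For large $d$ it equals $H^0(\mathcal F\otimes L^d)^{\rm alt}$.*

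ii) *A point $x$ lies in $\operatorname{Supp}\mathcal F$ if and only if the fat point scheme defined by $\mathfrak m_{x_1}\cdots\mathfrak m_{x_m}$ fails to impose independent conditions on forms of degree $b$.*

*Proof.* i) An alternating section $(g_i)$ of $\mathcal L\otimes L^d$ is determined by $g_1$, which is an arbitrary element of $S^{d+b}V\otimes\wedge^pS^dV$. On $\Delta_{12}$ we have $g_2=-g_1$. So the section lies in $\mathcal E\otimes L^d$ exactly when $g_1|_{\Delta_{12}}=0$. Restriction to $\Delta_{12}$ multiplies the first two tensor factors, so this says that $g_1$ is a Koszul cycle. In the same way, the image of $S^bV\otimes\wedge^{p+1}S^dV$ consists of the Koszul boundaries. The statement for large $d$ follows from Serre vanishing.

ii) Let $\Xi\subset\mathbb P(V)\times X$ be the reduced union of the diagonals $\Delta_{0i}$, where $0$ indexes the extra factor. In affine coordinates $z_0$ and $z_i-z_0$, the ideals of these diagonals are generated by disjoint sets of variables. Comparing monomials shows that the ideal of $\Xi$ is their product. It also shows that functions on $\Xi$ are the same as tuples of functions on the $\Delta_{0i}$ that agree on pairwise intersections.

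Thus $\mathcal E$ is the direct image of $\mathcal O_\Xi(b)$ under the finite map $\Xi\to X$. The fibre of this map over $x$ is the stated fat point scheme. Now apply Nakayama's lemma. ∎

### 2.2 $\mathbb K_{p,1}(d)$

*Proof of Theorem A.* Take $n=m=p+1$ and $b=0$. By Corollary 1.4, we can write $\lambda=\lambda'+\lambda''$, where both $B_{\lambda'}$ and $B_{\lambda''}$ contain the regular representation. Choose a nonzero alternating $F\in B_{\lambda'}$. Choose linearly independent $f_1,\dots,f_m\in B_{\lambda''}$ with $\sigma f_i=f_{\sigma(i)}$.

The polynomial $F$ vanishes on every $\Delta_{ij}$. Hence $(Ff_1,\dots,Ff_m)$ is an alternating section of $\mathcal E\otimes L^d$, and it is a highest weight vector of weight $\lambda$. Its entries are not all equal, so it is not in the image of $A_d$. By Lemma 2.1, $\mathbb S_\lambda$ occurs.

Now fix $p$. A partition violating one of the hypotheses has all but one of the differences $\lambda_h-\lambda_{h+1}$, $1\le h<m$, bounded. It is determined by these bounded differences and by $\lambda_m\in\{0,\dots,d\}$. So only $O(d)$ partitions are missing.

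Conversely, Lemma 2.1 embeds the multiplicity space of $\mathbb S_\lambda$ in
$$\big(B_\lambda\otimes(\mathbb C^m/\mathbb C)\big)^{\rm alt}.$$
Since $\mathbb C^m/\mathbb C$ is irreducible of dimension $p\ge2$, this space vanishes whenever $\dim B_\lambda=1$. That is the case for the $d+1$ partitions $(md-pj,j^p)$ with $0\le j\le d$, because the corresponding $GL_m$-modules are determinant twists of symmetric powers. So the number of missing partitions is $\Theta(d)$.

The last assertion follows from $\pi_m(k)\sim k^{m-1}/(m!\,(m-1)!)$. ∎

**Remark 2.2.** Every weight of $\wedge^pS^d\mathbb C^2\otimes S^d\mathbb C^2$ has second coordinate at least $\binom p2$. Hence $((p+1)d-j,\,j)$ does not occur for $j<\binom p2$, however large $d$ is. So $Cp^2$ cannot be replaced by $o(p^2)$.

Each hypothesis is also needed. We have just excluded the shapes $(u,v^p)$, and the shapes $(u^p,v)$ are excluded by the dual argument. For $p=3$, the shapes $(u,u,v,v)$ are excluded by the same embedding and Kuppel's result that they do not occur in $\mathbb S_{(2,1,1)}S^d$ [Ku].

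### 2.3 $\mathbb K_{p,0}(b;d)$

The orders of growth in the next theorem were found in [FZ], and the case $b=1$ also follows from Raicu's description in [Ra].

**Theorem 2.3.** *Fix $p\ge3$ and $b\ge1$. Put $\varepsilon=1$ if $b=1$, and $\varepsilon=b+1$ otherwise. Then*
$$N(\mathbb K_{p,0}(b;d))\sim\frac{\binom{p+b}p-p}{p!}\,N\big((S^d)^{\otimes p}\big),\qquad c(\mathbb K_{p,0}(b;d))\sim\varepsilon\,\pi_p(pd).$$

*Proof.* Take $m=p$ and $n=p+1$, and put $\mathcal K=\ker(\operatorname{ev})$. As in Lemma 2.1, the highest weight vectors of $\mathbb K_{p,0}(b;d)$ form $M(\mathcal K)_d^{\rm alt}$ for $d>b$. The weights of $B$ have last coordinate zero. So $M(S^bV\otimes\mathcal O_X)$ and $M(\mathcal K)$ split as $B$-modules according to the value $j=\lambda_{p+1}\in\{0,\dots,b\}$.

Call a weight $\nu$ of $B$ *wide* if $\nu_i-\nu_{i+1}\ge b$ for $1\le i\le p$. If $0\ne f\in B$ has wide weight, then all the other weight spaces inject into $B/fB$. Their total dimension in degree $d$ is therefore $O(d^{\delta(X)-1})$. Applying Pieri's rule to the wide weights shows that the $j$-th summand of $M(S^bV\otimes\mathcal O_X)$ has rank $\binom{b-j+p-1}{p-1}$.

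The module $M(\mathcal L)$ has rank $p$ by Lemma 1.5.iv), and its weights have $j=0$. The map to $\mathcal L$ is generically surjective, since $p$ independent points impose independent conditions. So the $j$-th summand of $M(\mathcal K)$ has rank $\binom{b-j+p-1}{p-1}$ for $j\ge1$, and rank $\binom{b+p-1}{p-1}-p$ for $j=0$.

These ranks add up to $\binom{p+b}p-p$. Lemma 1.6.ii), with the action twisted by the sign, gives the formula for $N$. The summands are torsion-free, and exactly $\varepsilon$ of them are nonzero. By Lemma 1.6.i), the alternating part of each nonzero summand has at least $\pi_p(pd)-O(d^{p-2})$ weights in degree $d$. It has at most $\pi_p(pd+b)$. ∎

## 3. $\mathbb K_{p,1}(b;d)$ when $b>0$

Throughout this section $b\ge1$, $m=p+1\ge b+2$ and $r=m-b$.

### 3.1 The number of rows

We split off some of the variables, in the spirit of the restriction arguments in [EL1] and [FZ].

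*Proof of Theorem B.i).* Let $E$ have dimension $k=r+1$. If $\lambda$ has at least $k$ parts and $\dim V$ is large, then $\mathbb S_\lambda(V\oplus E)$ contains the $GL(E)$-module $\wedge^kE$. It therefore suffices to show that $\wedge^kE$ does not occur in $\mathbb K_{p,1}(b;d)(V\oplus E)$.

Write $S^d(V\oplus E)=S^dV\oplus Q$, where $Q=\bigoplus_{i\ge1}S^iE\otimes S^{d-i}V$. Filter the Koszul complex by the degree $a$ in $E$ of its last tensor factor. On the associated graded complex, multiplication by $Q$ is zero. So our module is a $GL(V)\times GL(E)$-subquotient of
$$\bigoplus_{a,j}S^aE\otimes\wedge^jQ\otimes\mathbb K_{p-j,1}(b-a;d)(V),$$
where negative symmetric and exterior powers are read as zero.

A tensor product of symmetric powers of $E$ does not contain $\wedge^kE$ if one of the exponents is at least $2$. Hence only the terms with $a\in\{0,1\}$ and $j=k-a$ can contribute. Their last factors are $\mathbb K_{b-2,1}(b;d)$ and $\mathbb K_{b-1,1}(b-1;d)$. Both vanish by Fact 4. ∎

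### 3.2 The limit shape

For $I\subset\{1,\dots,m\}$ and $2\le s\le\min(n,|I|)$, define two $G$-subvarieties of $X$:

- $W_{I,s}$ consists of the tuples for which the $x_i$, $i\in I$, span a vector space of dimension at most $s$.
- $Y_{I,s}\subset W_{I,s}$ is the closure of the set of tuples for which these points lie on a rational normal curve of degree $s-1$.

Both contain all collinear tuples. To see this, let $\epsilon\to0$ in the curve $(1,t,\epsilon t^2,\dots,\epsilon t^{s-1})$.

**Lemma 3.1.** *With $s$ and $I$ ranging over $2\le s\le n$ and $|I|=k_s$,*
$$\bigcup Y_{I,s}\ \subset\ \operatorname{Supp}\mathcal F\ \subset\ \bigcup W_{I,s}.$$

*Proof.* Use Lemma 2.1.ii). Forms of degree $b$ restrict to a space of dimension $b(s-1)+1=k_s-1$ on a rational normal curve of degree $s-1$. This gives the first inclusion. The second is Fact 5. ∎

**Lemma 3.2.** *If $|I|=k_s$, then*
$$\Lambda(Y_{I,s})=\Lambda(W_{I,s})=\bigcup_{d\ge0}\,(dP_s\cap\mathbb Z^n).$$

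*Proof.* Write $k=k_s$ and $\rho=\rho_s$. On either variety, a bracket $[J]$ is nonzero exactly when $|J\cap I|\le s$. Both varieties are irreducible. By Fact 2, an admissible $\lambda\vdash md$ is thus a weight exactly when its columns can be filled with such lists $J$, using each index $d$ times.

If there is such a filling, every column has height at most $s+m-k=\rho$. Counting the entries from $I$ gives $kd\le\lambda_1+\dots+\lambda_s$. So $\lambda\in dP_s$.

Conversely, let $\lambda\in dP_s\cap\mathbb Z^n$. For each column, of height $h$, we must choose the number $a$ of its entries that come from $I$, subject to
$$\max(0,\,h-(m-k))\le a\le\min(h,s).$$
These intervals are nonempty because $h\le\rho$. The upper bounds add up to $\lambda_1+\dots+\lambda_s\ge kd$. The lower bounds add up to
$$\lambda_{\rho-s+1}+\dots+\lambda_\rho\le smd/\rho\le kd.$$
We can therefore choose the numbers $a$ with sum $kd$. Fill the corresponding places column by column, running cyclically through $I$. Fill the other places in the same way from the complement of $I$. No column repeats an index, and each index is used $d$ times. ∎

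*Proof of Theorem B.ii).* Take $\dim V=n$. If $s>n$, then $P_s\cap\mathbb R^n\subset P_n\cap\mathbb R^n$, so only the values $s\le n$ matter. For large $d$, the partitions in question are the weights of $M(\mathcal F)^{\rm alt}_d$.

By Lemmas 1.5.ii), 3.1 and 3.2, these weights lie in a finite union of sets of the form
$$\nu+\big((d-d_0)P_s\cap\mathbb Z^n\big),$$
where $\nu$ and $d_0$ do not depend on $d$. Lemmas 1.5.iii) and 1.6.i), applied to $Y_{I,s}$, show that the weights include one set of this form for each $s$.

All these sets lie in the hyperplane with coordinate sum $md+b$. Each is at bounded Hausdorff distance from $d(P_s\cap\mathbb R^n)$, since $P_s\cap\mathbb R^n$ is a rational polytope containing the lattice point $(m,0,\dots,0)$. Two of them with the same $s$ differ in $O(d^{n-2})$ points. Counting lattice points gives the stated formula.

The volume is positive because $P_2$ contains every decreasing nonnegative vector in $\mathbb R^r$ with sum $m$ that is close to $(m,0,\dots,0)$. The formula for $c$ follows by taking $n=r$ and using part i). ∎

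For $b=1$, the set $P=P_p$ is the whole simplex, and $\operatorname{vol}(P)=\frac{(p+1)^{p-1}}{p!\,(p-1)!}$. For $b\ge2$, only $P_2$ has full dimension, so asymptotically all occurring partitions satisfy $\lambda_1+\lambda_2\ge(b+2)d$.

### 3.3 Total multiplicity

Let $T(d)$ be the number of semistandard tableaux of weight $(d^m)$ satisfying the following condition:

- if $b=1$, the tableau has at most $p$ rows;
- if $b\ge2$, the entries $1,\dots,b+2$ all lie in the first two rows.

Put $w=(p+1)!$ in the first case and $w=(b+2)!\,(p-b-1)!$ in the second. Let $T'(d)$ be the number of semistandard tableaux of weight $(d^6)$ with at most three rows.

**Theorem 3.3.** *With $e$ as in Theorem B, the function $T(d)$ is a positive multiple of $d^e$ up to $O(d^{e-1})$. If $(p,b)\ne(5,2)$, then*
$$N(\mathbb K_{p,1}(b;d))=\frac{T(d)}w+O(d^{e-1}).$$
*If $(p,b)=(5,2)$, then $T'(d)-T'(d-2)$ is also a positive multiple of $d^e$ up to $O(d^{e-1})$, and the term $\big(T'(d)-T'(d-2)\big)/720$ must be added.*

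This implies Theorem B.iii). By Theorem B.i), we may take $n=r$ from now on. Define the *principal* subvarieties as follows:

- for $b=1$, the variety $X$;
- for $b\ge2$, the varieties $W_{I,2}=Y_{I,2}$ with $|I|=b+2$;
- for $(m,b)=(6,2)$, also the variety $Y=Y_{\{1,\dots,6\},3}$ of six points on a conic.

**Lemma 3.4.** *The principal subvarieties lie in $\operatorname{Supp}\mathcal F$ and have $\delta=e$. Every other $G$-subvariety $Z\subset\operatorname{Supp}\mathcal F$ has $\delta(Z)<e$.*

*Proof.* For $b=1$, any $p+1$ vectors in $\mathbb C^p$ are dependent, and $\delta(X)=p^2-1-\binom p2=e$. Lemma 1.5.i) gives the rest.

Let $b\ge2$. Put $k=|I|$ and $\rho=m-k+s$. Since $\dim W_{I,s}=s(n-s)+k(s-1)+(m-k)(n-1)$, Lemma 1.5.i) gives
$$\delta(W_{I,s})=\binom\rho2+(s-1)(k-s)\qquad\text{when }\rho\le n.\tag{1}$$
For $k=k_s$, substitution yields
$$e-\delta(W_{I,s})=(b-1)(s-2)(m-k_s)+\frac{s-2}2\Big((b-1)^2(s-2)-b-1\Big).$$
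This is zero for $s=2$. For $s\ge3$ it is positive, except in the following cases.

| $(b,s,m)$ | $(2,3,7)$ | $(2,5,10)$ | $(3,3,8)$ | $(2,4,8)$ | $(2,3,6)$ |
|---|---|---|---|---|---|
| $\delta(W_{I,s})-e$ | $0$ | $0$ | $0$ | $1$ | $1$ |

By Lemmas 3.1 and 1.5.i), it remains to treat $Z\subset W_{I,s}$ in these five cases. In each of them $k_s\le\binom{b+s-1}{b}$, and the at most one remaining point is generically outside the span of the others. So a general tuple in $W_{I,s}$ imposes independent conditions, and $Z\ne W_{I,s}$. This settles the first three cases.

In the last two cases $I=\{1,\dots,m\}$. Suppose that $\delta(Z)\ge e$. By (1), the values of $\delta(W_{I,s-1})$ are $13$ and $5$, while $e$ is $17$ and $8$ respectively. So a general tuple in $Z$ spans a space of dimension $s$. By Lemma 1.5.i), $Z$ is a divisor in $W_{I,s}$. Fixing the span, we obtain a divisor in $(\mathbb P^{s-1})^m$ consisting of tuples that fail to impose independent conditions on quadrics.

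For $(s,m)=(4,8)$, this divisor has positive degree in some factor. Then seven general points of $\mathbb P^3$ admit a surface of eighth points for which the failure occurs. This is impossible, because seven general points impose independent conditions on quadrics, and the quadrics through them have a finite base locus.

For $(s,m)=(3,6)$, the diagonals have codimension two. Six distinct points in a plane fail exactly when they lie on a conic, and this condition defines an irreducible divisor. Hence $Z=Y$. Conversely, $Y\subset\operatorname{Supp}\mathcal F$ by Lemma 3.1, and $\delta(Y)=8=e$. ∎

**Lemma 3.5.** *Near a general point of a principal subvariety $W$, the sheaf $\mathcal F$ is a line bundle on the reduced variety $W$.*

*Proof.* For $b=1$, a general tuple satisfies exactly one linear relation, so $\mathcal F$ has generic rank one.

Let $b\ge2$, and let $x\in W$ be general. In the conic case put $I=\{1,\dots,6\}$. The points $x_i$ are distinct, so $\mathcal E=\mathcal L$ near $x$. The powers $x_i^b$ satisfy exactly one relation $\sum_{i\in I}c_ix_i^b=0$, and all the $c_i$ are nonzero. Thus locally $\mathcal F\cong\mathcal O_X/\mathfrak a$, where $\mathfrak a$ defines the degeneracy scheme of the evaluation map. The codimension of its tangent space at $x$ is the rank of the map
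$$(V^*)^m\to S^bV^*/\langle x_1^b,\dots,x_m^b\rangle,\qquad(v_i)\mapsto\sum_{i\in I}c_ix_i^{b-1}v_i.$$

Let $E$ be the span of the $x_i$ with $i\in I$. For $W=W_{I,2}$, the remaining $x_j$ are independent modulo $E$. The image is therefore isomorphic to $(S^{b-1}E\cdot V^*)/S^bE$, which has dimension $b(n-2)=\operatorname{codim}W$. For $W=Y$ we have $n=4$ and $\dim E=3$. The image is $(E\cdot V^*)/\langle x_i^2\rangle$, which has dimension $9-5=4=\operatorname{codim}Y$.

In both cases the degeneracy scheme contains $W$ and has a tangent space of dimension $\dim W$. So it coincides with $W$ near $x$. ∎

*Proof of Theorem 3.3.* For each principal $W$, let $\mathcal F_W$ be the quotient of $\mathcal F\otimes\mathcal O_W$ by its torsion. By Lemmas 3.4 and 3.5, the kernel and cokernel of $\mathcal F\to\bigoplus_W\mathcal F_W$ are supported on $G$-subvarieties with $\delta<e$. By Lemma 1.5.ii), they contribute $O(d^{e-1})$.

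Each $M(\mathcal F_W)$ has rank one over $B(W)$ by Lemma 1.5.iv). Let $H_W$ be the stabilizer of $W$ in $\Sigma_m$. Frobenius reciprocity and Lemma 1.6.ii), with the action twisted by the sign, give
$$N(\mathbb K_{p,1}(b;d))=\sum_W\frac{\dim B(W)_d}{|H_W|}+O(d^{e-1}).$$
Here $W$ runs over representatives of the $\Sigma_m$-orbits of principal subvarieties. Each $\dim B(W)_d$ is a positive multiple of $d^e$ up to $O(d^{e-1})$.

For $b=1$ we have $W=X$, so $\dim B(W)_d=T(d)$ and $|H_W|=w$.

For $b\ge2$, take $I=\{1,\dots,b+2\}$. The stabilizer of $W_{I,2}$ is $\Sigma_{b+2}\times\Sigma_{m-b-2}$, of order $w$. The degree $d$ part of its coordinate ring is the tensor product of $(S^dV)^{\otimes(m-b-2)}$ with the sum of those components of $(S^dV)^{\otimes(b+2)}$ that have at most two rows. Pieri's rule gives $\dim B(W_{I,2})_d=T(d)$.

Finally, $H_Y=\Sigma_6$. By Fact 2, the ring $B(Y)$ can be computed in three variables. There the ideal of $Y$ is generated by the determinant of the $6\times6$ matrix with columns $x_i^2$, which is a $U$-invariant element of $A_2$. Hence $\dim B(Y)_d=T'(d)-T'(d-2)$. ∎
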